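\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{qn}{Question}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{examp}{Example}[section]
\newtheorem{rk}{Remark}[section]

\begin{document}
\title{Lexicographic discrete Morse functions from Boolean intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babson and Hersh proved that any lexicographic order on the maximal chains
of a finite poset with $\hat 0$ and $\hat 1$ yields a discrete Morse function
in which a facet contributes one critical cell if its attachment changes the
homotopy type, and none otherwise. We give a short proof. A greedy rule sorts
the faces of the order complex into Boolean intervals, and these are matched
just as the intervals of a shelling are. The original matching is one of
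those obtained.

We also give a short proof of their theorem on the homotopy type of the
multiset partition poset $\Pi_n/S_\lambda$ for hook shapes $\lambda$. This
proof covers every $\lambda$ with a part equal to one, and it counts the
spheres.
\end{abstract}

\maketitle

\section{Introduction}

We first recall Forman's discrete Morse theory [Fo], in the form given to it
by Chari [Ch]. Let $\Delta$ be a finite simplicial complex, with the empty set
counted as a face of dimension $-1$. A {\bf matching} on $\Delta$ is a set of
disjoint pairs of faces $\sigma\subset\tau$ with $|\tau|=|\sigma|+1$. The
unmatched faces are the {\bf critical cells}.

\begin{defn}
For all faces $\sigma\subset\tau$ with $|\tau|=|\sigma|+1$, draw an upward
arrow $\sigma\to\tau$ if the two are matched, and a downward arrow
$\tau\to\sigma$ if they are not. The matching is {\bf acyclic} if the arrows
form no directed cycle.
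\end{defn}

Given an acyclic matching, one may number the faces so that the numbers
decrease along every arrow. Such a numbering is a discrete Morse function with
the same critical cells, so it is enough to construct matchings.

Let $P$ be a finite poset, not necessarily graded, with least element $\hat0$
and greatest element $\hat1\ne\hat0$. The faces of its {\bf order complex}
$\Delta(P)$ are the chains in $P\setminus\{\hat0,\hat1\}$. A facet
$\{x_1,\dots,x_d\}$ corresponds to a maximal chain
$\hat0=x_0\prec x_1\prec\dots\prec x_{d+1}=\hat1$, and we say that $x_i$ has
{\bf rank} $i$ in this facet.

\begin{defn}
A total order $F_1,\dots,F_m$ on the facets is {\bf lexicographic} if, whenever
two facets first differ at rank $i$, their relative order depends only on
their elements of ranks $1,\dots,i$. A face of $F_j$ is {\bf new} if no
earlier facet contains it. We write $\Delta_j$ for the subcomplex generated by
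$F_1,\dots,F_j$.
\end{defn}

The main theorem of Babson and Hersh [BaH, Theorems 2.1 and 2.2] provides, for
every lexicographic order, an acyclic matching in which at most one new face
of each $F_j$ is critical. There is such a face exactly when $\Delta_{j-1}$
and $\Delta_j$ differ in homotopy type, and it can be read off from a system
of intervals of ranks. Their proof truncates these intervals to make them
disjoint and then matches faces by three different rules. It excludes cycles
by following ``hollow'' and ``doubly-hit'' cells along a directed path and by
examining how the rules interact. The later accounts in [He] and [SV] use the
same construction.

Section 2 proves the theorem with one matching rule. We partition the new
faces of each facet into Boolean intervals, which may be added to the complex
one after another. Acyclicity then holds for the same reason that it holds for
a shelling. A critical cell is a Boolean interval with a single element, and
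only the first Boolean interval of a facet can be so small. Truncation plays
no part in the proof. It appears only afterwards, when we check that the
intervals and the matching of [BaH] are instances of ours. Sections 3 and 4
treat M\"obius functions and shellings.

Several ingredients are old. We keep from [BaH] the filtration by facets and
the description of new faces by interval systems, which goes back to Billera
and Hetyei [BiH]. Passing from an ordered partition into Boolean intervals to
a matching is Chari's method of generalized shellings [Ch]. Our partition
comes from the classical greedy algorithm for piercing a family of intervals,
run inside a given face, and the recursion which produces the critical cell is
like the one defining Anick's chains [An]. Related work on interval systems is
discussed in Section 4. None of these results is assumed in Section 2.

The principal application in [BaH] concerns the poset $\Pi_n/S_\lambda$ of
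partitions of a multiset, which need not be Cohen--Macaulay [Zi]. By
classifying critical cells and cancelling them along gradient paths, Babson
and Hersh show that for a hook shape $\lambda$ its order complex is
collapsible or homotopy equivalent to a wedge of spheres of top dimension
[BaH, Theorem 5.1]. Section 5 proves this by a short induction which needs no
Morse theory. It also corrects the statement about M\"obius functions in
[BaH, Proposition 5.1]. Babson and Hersh ask about arbitrary $\lambda$, and
the part of their question which we do not settle is the following.

\begin{qn}
Suppose that $\lambda$ has at least two parts, all greater than one. Must
$\Delta(\Pi_n/S_\lambda)$ have the homotopy type of a wedge of
$(n-3)$-spheres?
\end{qn}

\section{Lexicographic discrete Morse functions}

Fix a lexicographic order and a facet $F=F_j=\{x_1,\dots,x_d\}$. We identify
each $x_i$ with its rank, so that the faces of $F$ are the subsets of
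$[1,d]=\{1,\dots,d\}$. A nonempty interval $A\subseteq[1,d]$ is {\bf skipped}
if $F\setminus A$ lies in an earlier facet. Let $I(F)$ be the set of skipped
intervals which are minimal under inclusion. We include a proof of the
following known fact.

\begin{prop}\label{new}
A face of $F$ is new if and only if it meets every member of $I(F)$.
\end{prop}

\begin{proof}
A face which misses a skipped interval is not new. Conversely, suppose that
$\sigma\subseteq F$ lies in an earlier facet $F'$. Let $a$ be the first rank
at which $F$ and $F'$ differ, so that $x_a\notin F'$. Let $b>a$ be least with
$x_b\in F'\cup\{\hat1\}$. The maximal chain which follows $F'$ up to $x_b$ and
$F$ thereafter agrees with $F'$ through rank $a$, so it precedes $F$. Hence
$[a,b-1]$ is skipped. It contains a member of $I(F)$, and $\sigma$ misses it.
\end{proof}

No member of $I(F)$ contains another. Sorting them by left endpoint or by
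right endpoint therefore gives the same order, to which the words ``lowest''
and ``higher'' will refer. An interval {\bf lies above} $b$ if all its
elements exceed $b$.

\begin{defn}\label{ladder}
Put $b_0=q_0=0$ and proceed as follows for $i=1,2,\dots$. If no member of
$I(F)$ lies above $b_{i-1}$, stop. Otherwise let $A_i$ be the lowest member
which does, put $q_i=\max A_i$, and choose any $b_i\in A_i$ with
$b_i>q_{i-1}$. The resulting sequence $K=(K_1,\dots,K_r)$ of disjoint
intervals $K_i=[b_i,q_i]$ is a {\bf ladder} of $F$. Its {\bf box} is
$$B(K)=\{\sigma\subseteq F \mid \sigma\cap K_i=\{b_i\}
\text{ for } 1\le i\le r\}.$$
A rank in $[1,d]$ is {\bf free} for $K$ if it belongs to no $K_i$.
\end{defn}

The choice $b_i=q_i$ is always available, since $A_i$ is higher than $A_{i-1}$
for $i>1$. The box is a Boolean interval: its faces consist of
$b_1,\dots,b_r$ together with an arbitrary set of free ranks. Order the
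ladders of $F$ by the first choice $b_i$ at which they differ, with the
smaller choice first. Let $J(F)$ be the first ladder, in which every $b_i$ is
chosen as small as possible.

\begin{examp}
Let $d=4$ and $I(F)=\{[1,2],[2,4]\}$. There are three ladders. The first is
$J(F)=([1,2],[3,4])$, whose box contains only $\{1,3\}$. The second is
$([1,2],[4,4])$, whose box contains $\{1,4\}$ and $\{1,3,4\}$. The third is
$([2,2])$, whose box consists of the eight faces containing $2$.
\end{examp}

\begin{prop}\label{boxes}
The boxes of the ladders of $F$ partition the new faces of $F$. If
$\sigma\subseteq\tau$ are both new, then the ladder of $\sigma$ comes no later
than that of $\tau$.
\end{prop}

\begin{proof}
Let $\sigma\in B(K)$ and $A\in I(F)$. Since $A$ lies above $b_0$ but not above
$b_r$, we have $b_{i-1}<\min A\le b_i$ for some $i$. Then $A$ is $A_i$ or is
higher, so $b_i\le q_i\le\max A$. Thus $b_i\in\sigma\cap A$, and $\sigma$ is
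new by Proposition~\ref{new}.

Now let $\sigma$ be any new face. Once $b_1,\dots,b_{i-1}$ have been chosen,
the requirement $\sigma\cap K_i=\{b_i\}$ says precisely that
\begin{equation}\label{greedy}
b_i=\max(\sigma\cap A_i).
\end{equation}
This maximum exists by Proposition~\ref{new}. It is a permitted choice, because
it exceeds $b_{i-1}$ and $\sigma$ has no element in $[b_{i-1}+1,q_{i-1}]$.
Hence $\sigma$ lies in exactly one box. Finally, at the first step where the
ladders of $\sigma$ and $\tau$ differ, they use the same $A_i$, and
$\max(\sigma\cap A_i)\le\max(\tau\cap A_i)$.
\end{proof}

List the boxes of $F_1$ in order, then those of $F_2$, and so on. By
Proposition~\ref{boxes} they partition $\Delta(P)$, and
\begin{equation}\label{mono}
\text{if $\sigma\subseteq\tau$, then the box of $\sigma$ comes no later than
the box of $\tau$.}
\end{equation}
For each ladder which has a free rank, choose one such rank $v$, and match
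$\sigma\setminus\{v\}$ with $\sigma\cup\{v\}$ for all $\sigma$ in its box.

\begin{thm}\label{acyclic}
For every choice of free ranks, this matching on $\Delta(P)$ is acyclic.
\end{thm}

\begin{proof}
Upward arrows stay within a box, and by \eqref{mono} downward arrows never
lead to a later box. A directed cycle therefore lies in one box. There, every
upward arrow inserts the chosen rank $v$ and no downward arrow deletes it. So
the cycle uses only downward arrows, which is impossible.
\end{proof}

\begin{thm}\label{critical}
If $J(F_j)=(J_1,\dots,J_r)$ covers all ranks of $F_j$, then exactly one new
face of $F_j$ is critical, namely the face $\{\min J_1,\dots,\min J_r\}$ of
dimension $r-1$. Otherwise no new face of $F_j$ is critical. For $j\ge2$, the
complexes $\Delta_{j-1}$ and $\Delta_j$ differ in homotopy type in the first
case, and $\Delta_j$ collapses onto $\Delta_{j-1}$ in the second.
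\end{thm}

\begin{proof}
A box with a free rank is completely matched. A box without one consists of a
single critical cell $\{b_1,\dots,b_r\}$. If a ladder $K$ first differs from
$J(F_j)$ at step $t$, then $q_{t-1}<\min J_t<\min K_t$, so $\min J_t$ is free
for $K$. Thus only $J(F_j)$ can lack a free rank, and the first two assertions
follow.

Now add the boxes of $F_j$ to $\Delta_{j-1}$ in order. By \eqref{mono}, each
stage is a simplicial complex. When a box $[R,G]$ has just been added,
\eqref{mono} also shows that the only faces present which contain $R$ are
those of $[R,G]$. If $R\ne G$, removing this box is therefore a collapse. If
$R=G$, we have attached a single simplex along its boundary. The latter
happens exactly once in the first case, so the Euler characteristic changes,
and it never happens in the second.
\end{proof}

\begin{cor}
In passing from $\Delta_{j-1}$ to $\Delta_j$, at most one Betti number
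changes, and it changes by one.
\end{cor}

\begin{proof}
Collapses preserve homology. By the long exact sequence of a pair, attaching
one $p$-cell either raises the $p$-th Betti number by one or lowers the
$(p-1)$-st by one, and leaves the others fixed.
\end{proof}

It remains to compare our definitions with those of [BaH]. There, the
$J$-intervals are produced from the list $I(F)$ by repeating the following
round until the list is empty: remove and output the lowest interval, restrict
the others to the ranks above it, and delete those which are no longer
minimal. A new face $\sigma$ is then matched by inserting or deleting the
first of the following ranks which exists:
\begin{enumerate}
\item[(a)] the lowest rank in no member of $I(F)$;
\item[(b)] $\min J_t$, for the least $t$ with $\sigma\cap J_t\ne\{\min J_t\}$;
\item[(c)] the lowest rank in no $J$-interval.
\end{enumerate}

\begin{prop}
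The $J$-intervals of [BaH] are the intervals of the ladder $J(F)$, and the
matching of [BaH] is one of those in Theorem~\ref{acyclic}.
\end{prop}

\begin{proof}
Write $J_i=[b_i,q_i]$ for the intervals of $J(F)$. We claim that at the start
of round $i$ the list consists of $J_i$ and the members of $I(F)$ lying above
$b_i$. This is clear for $i=1$. Round $i$ outputs $J_i$ and restricts
$A_{i+1}$, if it exists, to $J_{i+1}$. Any other remaining interval which
contains $b_{i+1}$ now properly contains $J_{i+1}$ and is deleted. The rest
lie above $b_{i+1}$, so they are untouched and remain minimal. This proves the
claim.

The rank in (a) is free for every ladder. For $\sigma\in B(K)$ with
$K\ne J(F)$, the index in (b) is the first step $t$ at which $K$ differs from
$J(F)$, and we have seen that $\min J_t$ is free for $K$. On $B(J(F))$ there
is no such index, and the rank in (c) is free. So the rule uses a single free
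rank throughout each box which has one.
\end{proof}

\section{M\"obius functions}

The formula of [BaH, Proposition 3.1] can be read directly from the boxes. We
use Hall's theorem that
$\mu_P(\hat0,\hat1)=\sum_{\sigma\in\Delta(P)}(-1)^{|\sigma|-1}$, the reduced
Euler characteristic of $\Delta(P)$ (see [Ro]).

\begin{prop}
We have $\mu_P(\hat0,\hat1)=\sum_F(-1)^{|J(F)|-1}$, where $|J(F)|$ is the
number of intervals in $J(F)$ and the sum is over the facets $F$ covered by
$J(F)$.
\end{prop}

\begin{proof}
A box with a free rank contributes zero to Hall's sum.
Theorem~\ref{critical} lists the other boxes.
\end{proof}

\section{Relation to shellability}

By Proposition~\ref{new}, the maximal faces of $F_j\cap\Delta_{j-1}$ are the
complements of the members of $I(F_j)$. A lexicographic order is thus a
shelling exactly when every minimal skipped interval is a single rank. In that
case Definition~\ref{ladder} offers no choices, each facet has one box, and we
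recover the usual partition of a shellable complex into Boolean intervals.

In general a facet has several minimal new faces. These are exactly the least
faces $\{b_1,\dots,b_r\}$ of its boxes, since such a face meets $A_i$ only in
$b_i$. By \eqref{mono}, our partition assigns each new face to the last
minimal new face which it contains.

\begin{rk}
After taking complements in $F$ and reversing the order of the ladders,
Proposition~\ref{boxes} describes a nonpure shelling of the complex whose
minimal nonfaces are the members of $I(F)$. The shellability of this complex
is a special case of a result of Van Tuyl and Villarreal on clutters [VV]. The
related lattices of unions of intervals were studied by Greene [Gr] and
shelled by Bj\"orner and Wachs [BWac, Section 8]. What matters here is the
explicit rule \eqref{greedy}, which gives both the partition and the position
of the critical cell.
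\end{rk}

\section{On the homotopy type of $\Delta(\Pi_n/S_\lambda)$}

Let $M$ be a multiset of size $n\ge2$ whose letters have multiplicities
$\lambda_1\ge\dots\ge\lambda_k\ge1$. A partition of $M$ is an unordered
decomposition of $M$ into nonempty multisets, called blocks. Put $x\le y$ if
$y$ can be obtained from $x$ by merging blocks. The resulting poset $\Pi(M)$
is the quotient $\Pi_n/S_\lambda$ of the partition lattice by a Young
subgroup. Its order complex has dimension $n-3$ and is unaffected by reversing
the order. For $n=2$ this complex is $\{\emptyset\}$, the sphere of dimension
$-1$.

We call $\lambda$ a {\bf hook shape} if $\lambda_i=1$ for all $i\ge2$. A hook
shape either equals $(n)$ or has $\lambda_k=1$, so the next theorem includes
[BaH, Theorem 5.1].

\begin{thm}\label{hook}
If $\lambda=(n)$ with $n\ge3$, then $\Delta(\Pi_n/S_\lambda)$ is collapsible.
If $\lambda_k=1$, then $\Delta(\Pi_n/S_\lambda)$ is homotopy equivalent to a
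wedge of
$$\frac{(n-1)!}{\lambda_1!\cdots\lambda_k!}$$
spheres of dimension $n-3$.
\end{thm}

For the lattice $\Pi_n$, the argument below is a familiar case of the homotopy
complementation formula of Bj\"orner and Walker [BWal]. Donau [Do] uses the
same decomposition for the orbit spaces $\Delta(\Pi_n)/G$ with
$G\subseteq S_1\times S_{n-1}$, and for $G=S_\lambda$ obtains the same number
of spheres; see [AB] for all Young subgroups. These results do not apply
directly, since $\Pi_n/S_\lambda$ need not be a lattice and its order complex
is in general different from the orbit space. The observation here is that one
unrepeated letter is enough to carry out the argument in the quotient poset.

We use two standard facts. First, order-preserving maps $f,g$ between posets
with $f(x)\le g(x)$ for all $x$ induce homotopic maps on their complexes of
chains [Qu, 1.3]. Second, shrinking a contractible subcomplex to a point
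preserves homotopy type [Ha, Proposition 0.17].

\begin{proof}[Proof of Theorem~\ref{hook}]
If $\lambda=(n)$ with $n\ge3$, then $\Pi(M)$ has only one atom. The order
complex is a cone with this atom as apex, so it is collapsible.

Now let $z$ be a letter which occurs once in $M$. The number in the theorem is
the number $w(M)$ of distinct words formed by arranging the letters of $M-z$.
We use induction on $n$. The case $n=2$ is clear, so let $n\ge3$. For each
distinct letter $a\ne z$ of $M$, let $u_a$ be the atom whose only nonsingleton
block is $\{a,z\}$. Let $Q$ be the poset obtained from $\Pi(M)$ by removing
$\hat0$, $\hat1$ and all the $u_a$, and let $\Gamma$ be the complex of all
chains in $Q$.

For a partition $x$, let $s(x)$ be obtained by taking $z$ out of its block and
making it a singleton. Any merging which turns $x$ into $y$ carries the block
containing $z$ into the block containing $z$, because there is only one copy
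of $z$. Hence $s$ preserves order. We have $s(x)=\hat0$ only when $x$ is
$\hat0$ or some $u_a$, and $s(x)$ is never $\hat1$ or a $u_a$. So $s$ maps
$Q\cup\{\hat1\}$ into $Q$. The inequalities
$$x\ \ge\ s(x)\ \le\ s(\hat1)\qquad(x\in Q)$$
now show that $\Gamma$ is contractible.

The interval $[u_a,\hat1]$ consists of the partitions in which the block
containing $z$ also contains a copy of $a$. Deleting one $a$ from this block
is a bijection onto $\Pi(M-a)$. Both it and its inverse preserve order, again
because mergings respect the block containing $z$. Since the $u_a$ are atoms,
$\Delta(\Pi(M))$ is obtained from $\Gamma$ by attaching, for each $a$, a cone
with apex $u_a$ over a subcomplex isomorphic to $\Delta(\Pi(M-a))$. Shrinking
$\Gamma$ to a point turns these cones into suspensions, so
$$\Delta(\Pi(M))\ \simeq\ \bigvee_{a\ne z}\Sigma\,\Delta(\Pi(M-a)).$$
By induction this is homotopy equivalent to a wedge of $\sum_{a\ne z}w(M-a)$
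spheres of dimension $n-3$. Sorting words by their first letter shows that the
sum equals $w(M)$.
\end{proof}

\begin{cor}\label{mu}
If $\lambda_k=1$, then the M\"obius function of $\Pi_n/S_\lambda$ satisfies
$$\mu(\hat0,\hat1)=(-1)^{n-1}\frac{(n-1)!}{\lambda_1!\cdots\lambda_k!}.$$
\end{cor}

\begin{rk}
Proposition 5.1 of the arXiv version of [BaH] asserts that
$\mu(\hat0,\hat1)=0$ for hook shapes with $\lambda_1>3(k-1)$. By
Corollary~\ref{mu}, this fails whenever $k\ge2$. The smallest case,
$M=\{a,a,a,a,z\}$, can be checked by hand. Omitting singleton blocks, the ten
partitions other than $\hat0$ and $\hat1$ have the following values.
$$
\begin{array}{c|l}
\mu(\hat0,x) & x\\ \hline
-1 & az,\quad aa,\quad aaaz,\quad aaz|aa\\
1 & aaz,\quad az|aa\\
0 & aaa,\quad aa|aa,\quad az|aaa,\quad aaaa
\end{array}
$$
Hence $\mu(\hat0,\hat1)=-(1-4+2)=1$, in agreement with the corollary.
\end{rk}

\begin{thebibliography}{BWac}

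\bibitem[An]{An} D. Anick, On the homology of associative algebras,
Trans. Amer. Math. Soc. 296 (1986), 641--659.

\bibitem[AB]{AB} G. Arone and L. Brantner, The action of Young subgroups on
the partition complex, arXiv:1801.01491.

\bibitem[BaH]{BaH} E. Babson and P. Hersh, Discrete Morse functions from
lexicographic orders, Trans. Amer. Math. Soc. 357 (2005), 509--534. Statement
numbers refer to arXiv:math/0311265.

\bibitem[BiH]{BiH} L. Billera and G. Hetyei, Linear inequalities for flags in
graded partially ordered sets, J. Combin. Theory Ser. A 89 (2000), 77--104.

\bibitem[BWac]{BWac} A. Bj\"orner and M. Wachs, Shellable nonpure complexes
and posets. II, Trans. Amer. Math. Soc. 349 (1997), 3945--3975.

\bibitem[BWal]{BWal} A. Bj\"orner and J. Walker, A homotopy complementation
formula for partially ordered sets, European J. Combin. 4 (1983), 11--19.

\bibitem[Ch]{Ch} M. Chari, On discrete Morse functions and combinatorial
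decompositions, Discrete Math. 217 (2000), 101--113.

\bibitem[Do]{Do} R. Donau, A nice acyclic matching on the nerve of the
partition lattice, arXiv:1204.2693.

\bibitem[Fo]{Fo} R. Forman, Morse theory for cell complexes, Adv. Math. 134
(1998), 90--145.

\bibitem[Gr]{Gr} C. Greene, A class of lattices with M\"obius function
$\pm1,0$, European J. Combin. 9 (1988), 225--240.

\bibitem[Ha]{Ha} A. Hatcher, Algebraic Topology, Cambridge University Press,
2002.

\bibitem[He]{He} P. Hersh, On optimizing discrete Morse functions, Adv. in
Appl. Math. 35 (2005), 294--322.

\bibitem[Qu]{Qu} D. Quillen, Homotopy properties of the poset of nontrivial
$p$-subgroups of a group, Adv. Math. 28 (1978), 101--128.

\bibitem[Ro]{Ro} G.-C. Rota, On the foundations of combinatorial theory I.
Theory of M\"obius functions, Z. Wahrsch. Verw. Gebiete 2 (1964), 340--368.

\bibitem[SV]{SV} B. Sagan and V. Vatter, The M\"obius function of a
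composition poset, J. Algebraic Combin. 24 (2006), 117--136.

\bibitem[VV]{VV} A. Van Tuyl and R. Villarreal, Shellable graphs and
sequentially Cohen--Macaulay bipartite graphs, J. Combin. Theory Ser. A 115
(2008), 799--814.

\bibitem[Zi]{Zi} G. Ziegler, On the poset of partitions of an integer,
J. Combin. Theory Ser. A 42 (1986), 215--222.

\end{thebibliography}

\end{document}
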